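\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\par\medskip\textbf{#1}\par\medskip}

\title{The optimal rate of periodic homogenization of geometric equations with bounded correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang \cite{J24} proved that a periodic geometric equation homogenizes whenever its cell problems are solvable. We make this theorem quantitative. If the correctors are bounded uniformly in the direction and the operator is H\"older continuous in the derivatives, then the error is $O(1/|\log\e|)$. Neither coercivity nor continuity of the correctors is needed. This rate is optimal in every dimension $n\geq2$, and for $n\geq3$ it is optimal even among quasilinear operators with $C^k$ coefficients. For the curvature $G$-equation in the cellular flow, and for planar curvature flow with any smooth positive forcing, we prove that Lipschitz correctors exist and obtain the rate $O((\e|\log\e|)^{1/3})$.
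\end{abstract}

\noindent\textbf{MSC codes.} 35B10, 35B27, 35D40, 53E10

\section{Introduction}

\subsection{Settings and motivations}
We study how fast the solutions $u^\e$ of
\begin{equation}\label{eq:eps}
u^\e_t+F\Big(\e D^2u^\e,Du^\e,\frac x\e\Big)=0\quad\text{in }\R^n\times(0,\infty),\qquad u^\e(\cdot,0)=u_0,
\end{equation}
converge to the solution $u$ of
\begin{equation}\label{eq:eff}
u_t+\oF(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{equation}
Here $F$ is periodic and geometric, so each level set of $u^\e$ is a front whose speed depends on its position, normal and curvature. A \emph{corrector} is a bounded periodic viscosity solution, possibly discontinuous, of the cell problem
\begin{equation}\label{eq:cell}
F(D^2v,p+Dv,y)=\oF(p)\quad\text{on }\R^n.
\end{equation}

The main theorem of \cite{J24} says that $u^\e\to u$ if correctors exist for all $p$. It gives no rate. In particular it gives none for its main application, the curvature $G$-equation of turbulent combustion. We ask what rate follows from bounded correctors alone, and whether the basic noncoercive models converge faster than that.

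\subsection{Literature overview}
For mean curvature flow with a periodic forcing $c$, Lions and Souganidis \cite{LS05} found Lipschitz correctors under the coercivity condition $\inf(c^2-(n-1)|Dc|)>0$. Under this condition, \cite{J24} proves the rate $O(\e^{1/8})$, and \cite{J23} proves $O(\e^{1/2})$ for graphs in laminated media. Caffarelli and Monneau \cite{CM14} showed that $c>0$ suffices for bounded correctors and homogenization when $n=2$, but not when $n\geq3$. Gao and Kim \cite{GK20} proved, for $c>0$, that homogenization holds exactly when the head and tail speeds of planar fronts agree.

For general geometric operators, the singularity at $Du=0$ obstructs the perturbed test function method \cite{E89}. This was overcome in \cite{CM14} by assuming that perturbed cell problems are solvable, and \cite{J24} removed that assumption. Gao, Long, Xin and Yu \cite{GLXY} proved that planar fronts of the curvature $G$-equation in the cellular flow keep a bounded width. Shear flows are treated in \cite{MMTXY}, where homogenization is deduced from approximate correctors.

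In random media, Armstrong and Cardaliaguet \cite{AC18} obtained algebraic error estimates under coercivity. Feldman \cite{F19} treated positive forcing in the plane; there a weak localization estimate leads to a logarithmic modulus of continuity for the effective speed. Fischer and Ingmanns \cite{FI26} obtained algebraic rates for arrival times in isotropic fields of obstacles, when the effective speed depends H\"older continuously on the driving force. We know of no earlier rate for general initial data in the setting of \cite[Theorem 1]{J24}, or for the curvature $G$-equation in the cellular flow.

\subsection{A brief description of the proofs}
To compare $u^\e$ with a curved test function, we need correctors that remain almost sub- and supersolutions when their derivatives are shifted by $\gamma$. As in \cite{CM14,J24}, we use sup-convolutions. The new point is the kernel $\frac m4\log(1+|x-y|^4/\sigma^4)$. The spatial dependence of $F$ costs $O(m)$ at every distance $|x-y|$, and the kernel confines a bounded corrector once $m|\log\sigma|$ is large. Taking $\sigma$ to be a power of $\gamma$ gives an error $O(1/|\log\gamma|)$. A doubling argument in the spirit of \cite{CDI01,AC18} turns this into a rate.

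The examples consist of two alternating kinds of horizontal layers. One kind stops every plane tilted to the left, and the other stops every plane tilted to the right. Hence $\oF\equiv0$. The top of a ball of radius $\ell$ has both tilts, and it crosses each layer in time $O(\log\ell)$.

For the planar models we use Bernstein's method with a weight depending on the solution, as in \cite{K86}. Our weight also depends on the direction of the gradient. Where the gradient is large the front is almost stationary, so its curvature is determined by its position and normal, and the weight is built along the resulting curves. The cutoff in the $G$-equation acts as a gradient constraint, which we penalize as in \cite{E79}.

\subsection{Main results}
Let $n\geq2$. We consider $F:S^n\times(\R^n\setminus\{0\})\times\R^n\to\R$ with the following properties.
\begin{itemize}
\item[(I)] $F$ is continuous.
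\item[(II)] $F(Y,p,y)\leq F(X,p,y)$ if $X\leq Y$.
\item[(III)] $F(\lambda X+\mu p\otimes p,\lambda p,y)=\lambda F(X,p,y)$ for $\lambda>0$, $\mu\in\R$.
\item[(IV)] $F$ is $\Z^n$-periodic in $y$.
\item[(V)] There is $L>0$ such that $|F(X,p,y)|\leq L(\|X\|+|p|)$, and
\[
F(Y,\alpha(x-y),y)-F(X,\alpha(x-y),x)\leq L\alpha|x-y|^2
\]
whenever $\alpha>0$, $x\neq y$ and
\begin{equation}\label{eq:matrix}
-9\alpha I_{2n}\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq9\alpha\begin{pmatrix}I_n&-I_n\\-I_n&I_n\end{pmatrix}.
\end{equation}
\end{itemize}
This is the framework of \cite{CM14,J24}, with the constant in \eqref{eq:matrix} fixed and the signs adapted to \eqref{eq:eps}. Condition (V) is usually written with a modulus of continuity. By (III) one can rescale to $\alpha|x-y|^2=1$, which gives the form above. The comparison principle holds on $\R^n$ and on bounded cylinders \cite[Theorem 3.3]{CM14}. For rates we also assume:
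\begin{itemize}
\item[(VI)] There is $\beta\in(0,1]$ such that, for $|p|=1$ and $\|Z\|+|\xi|\leq\frac12$,
\[
|F(X+Z,p+\xi,y)-F(X,p,y)|\leq L(1+\|X\|)(\|Z\|+|\xi|)^\beta.
\]
\end{itemize}
Forced mean curvature flows and curvature $G$-equations satisfy (VI) with $\beta=1$.

Let $\oF:\R^n\to\R$ be positively $1$-homogeneous. For $\theta\geq0$, let $K(p,\theta)\in[1,\infty]$ be the infimum of all $K\geq1$ for which there are periodic functions $v^-$ and $v^+$, upper and lower semicontinuous respectively, with $\osc v^\pm\leq K$ and
\[
F(D^2v^-,p+Dv^-,y)\leq\oF(p)+\theta,\qquad F(D^2v^+,p+Dv^+,y)\geq\oF(p)-\theta
\]
in the viscosity sense. Put $K(\theta)=\sup_{|p|=1}K(p,\theta)$. By (III), $K(p,\theta)\leq K(\theta)$ for $|p|\leq1$.

\begin{theorem}\label{thm:main}
Assume (I)--(V). The following are equivalent.
\begin{itemize}
\item[(a)] $K(p,\theta)<\infty$ for all $|p|=1$ and $\theta>0$.
\item[(b)] $K(\theta)<\infty$ for all $\theta>0$.
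\item[(c)] $\oF$ is continuous, and $u^\e\to u$ locally uniformly for every uniformly continuous $u_0$.
\end{itemize}
If these hold and $F$ satisfies (VI), then there is $C=C(n,L,\beta)$ such that
\begin{equation}\label{eq:rate}
\|u^\e-u\|_{L^\infty(\R^n\times[0,T])}\leq C\|Du_0\|_{L^\infty}\left(\sqrt\e+T\inf_{\theta\geq0}\Big\{\theta+\frac{K(\theta)}{|\log\e|}\Big\}\right)
\end{equation}
for all Lipschitz $u_0$, all $T>0$ and all $\e\in(0,\frac12)$.
\end{theorem}

The implication (a)$\Rightarrow$(c) contains \cite[Theorem 1]{J24}, whose proof already works through approximate correctors. The main new statement is \eqref{eq:rate}. Taking $\theta=0$ gives the following.

\begin{corollary}\label{cor:log}
Assume (I)--(VI), and suppose that for every $|p|=1$ there is a corrector with $\osc v\leq K$, where $K\geq1$. Then
\[
\|u^\e-u\|_{L^\infty(\R^n\times[0,T])}\leq C\|Du_0\|_{L^\infty}\Big(\sqrt\e+\frac{KT}{|\log\e|}\Big).
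\]
\end{corollary}

Under these hypotheses the error for linear data is $O(\e)$, so one might expect a power of $\e$ for all smooth data. This is false.

\begin{theorem}\label{thm:sharp}
Let $u_0(x)=\sqrt{1+|x|^2}$. Each of the two classes below contains an operator that satisfies the hypotheses of Corollary \ref{cor:log} with $\oF\equiv0$, and for which there is $c_*>0$ such that
\[
\max_{|x|\leq1}|u^\e(x,1)-u(x,1)|\geq\frac{c_*}{|\log\e|}\qquad\text{for all small }\e.
\]
\begin{itemize}
\item[(i)] First-order operators satisfying (VI) with any given $\beta\in(0,1)$, for any $n\geq2$.
\item[(ii)] Operators $F=-\Sigma(\hat p,y)^TX\,\Sigma(\hat p,y)+|p|H(\hat p,y)$ with $\Sigma,H\in C^k$, for any given $k\geq1$ and any $n\geq3$.
\end{itemize}
\end{theorem}

We now turn to two equations in the plane:
\begin{align}
F(X,p,y)&=\big(|p|-d\tr\{(I_2-\hat p\otimes\hat p)X\}\big)_++V(y)\cdot p,\tag{G}\\
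F(X,p,y)&=c(y)|p|-\tr\{(I_2-\hat p\otimes\hat p)X\}.\tag{M}
\end{align}
In (G), $V(y)=A(-\cos y_2\sin y_1,\cos y_1\sin y_2)$ and $d,A>0$ are arbitrary. The period is $2\pi$, which makes no difference to the results above. In (M), $c$ is any smooth positive periodic function. We use the following known facts.

\begin{theorem}[{\cite[Theorem 1.1]{GLXY}, \cite{CM14}}]\label{thm:known}
For (G), there are a constant $C$ and a continuous, positively $1$-homogeneous $\oF$, positive away from $0$, such that for $|p|=1$ the solution $U$ of \eqref{eq:eps} with $\e=1$ and $u_0=p\cdot y$ satisfies $|U-p\cdot y+\oF(p)t|\leq C$. For (M), there is $C$ such that for every $p$ the cell problem has, for a unique $\oF(p)$, a corrector with $\osc v\leq C|p|$.
\end{theorem}

\begin{theorem}\label{thm:planar}
Let $F$ be given by (G) or (M). There is $C=C(F)$ such that for every $p$ the cell problem has a Lipschitz solution with $\|Dv\|_{L^\infty}\leq C|p|$. Moreover, for all Lipschitz $u_0$, $T>0$ and $\e\in(0,\frac12)$,
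\[
\|u^\e-u\|_{L^\infty(\R^2\times[0,T])}\leq C\|Du_0\|_{L^\infty}(1+T)\big(\e|\log\e|\big)^{1/3}.
\]
\end{theorem}

We do not know whether the exponent $\frac13$ is optimal for these two equations. Nor do we know whether Corollary \ref{cor:log} can be improved when $n=2$ and $\beta=1$.

\subsection*{Organization of the paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:planar} in Section \ref{sec:planar}. Section \ref{sec:examples} contains the examples for Theorem \ref{thm:sharp}.

\subsection*{Notations and conventions}
\begin{itemize}
\item[$\cdot$] $S^n$ is the set of symmetric $n\times n$ matrices, with the operator norm.
\item[$\cdot$] $\hat p=p/|p|$, $\langle x\rangle=\sqrt{1+|x|^2}$, $s_\pm=\max\{\pm s,0\}$, and $\osc v=\sup v-\inf v$.
\item[$\cdot$] $F^*$ and $F_*$ are the semicontinuous envelopes of $F$. By (V) both vanish at $(0,0,y)$, and we put $F(0,0,y)=0$.
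\item[$\cdot$] $f_e=e\cdot Df$ and $f_{ee}=e^TD^2f\,e$, also when the unit vector $e$ depends on the point.
\end{itemize}
The constant $C$ may change from line to line.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We call continuous functions $z^-,z^+$ a \emph{$(\gamma,E,K)$-stable pair for $p$} if $z^\pm-p\cdot y$ are periodic with oscillation at most $K$, and
\[
F(D^2z^-+Z,Dz^-+\xi,y)\leq\oF(p)+E,\qquad F(D^2z^++Z,Dz^++\xi,y)\geq\oF(p)-E
\]
in the viscosity sense for all $Z\in S^n$ and $\xi\in\R^n$ with $\|Z\|+|\xi|\leq\gamma$.

\begin{proposition}\label{prop:stable}
Assume (I)--(V). Let $|p|\leq1$, $\theta\geq0$ and $K(p,\theta)<K<\infty$.
\begin{itemize}
\item[(i)] For each $\eta>0$ there is $\gamma=\gamma(F,K,\eta)>0$ such that $p$ has a $(\gamma,\theta+\eta,K+1)$-stable pair.
\item[(ii)] If (VI) holds, then for each $\gamma\in(0,1)$, $p$ has a $(\gamma,\theta+CK/|\log\gamma|,K+1)$-stable pair, where $C=C(L,\beta)$.
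\end{itemize}
\end{proposition}

\begin{proof}
We construct $z^-$. The same construction for the operator $-F(-X,-p,y)$ gives $z^+$.

\step{Step 1: The logarithmic convolution.}
For $\sigma\in(0,1)$, let
\[
m=\frac{K+2}{|\log\sigma|},\qquad g(\zeta)=\frac m4\log\Big(1+\frac{|\zeta|^4}{\sigma^4}\Big),
\]
\[
z^-(x)=\max_{|y-x|\leq1}\{p\cdot y+v^-(y)-g(y-x)\}.
\]
Every maximizer satisfies $g(y-x)\leq K+1$, while $g\geq K+2$ on the unit sphere. So the maximizers stay a fixed distance inside the ball. It follows that $z^-$ is continuous, and clearly $z^--p\cdot x$ is periodic with oscillation at most $K+1$.

Let a smooth $\varphi$ touch $z^-$ from above at $x$, and let $y$ be a maximizer. Put
\[
r=|y-x|,\qquad\alpha=\frac{mr^2}{\sigma^4+r^4},\qquad q=D\varphi(x)=Dg(y-x)=\alpha(y-x).
\]
Then $\|D^2g(y-x)\|\leq3\alpha$ and
\begin{equation}\label{eq:alpha}
\alpha r^2\leq m,\qquad\alpha\leq m\sigma^{-2},\qquad\alpha\leq mr^2\sigma^{-4}.
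\end{equation}
If $r>0$, apply the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL92} with parameter $1/(3\alpha)$. It gives $X,Y$ satisfying \eqref{eq:matrix}, $Y\leq D^2\varphi(x)$ and $F(X,q,y)\leq\oF(p)+\theta$. If $r=0$, the same holds with $X=Y=0$. By (V) and \eqref{eq:alpha}, $F(Y,q,x)\leq\oF(p)+\theta+Lm$. Hence, for $\|Z\|+|\xi|\leq\gamma$,
\begin{equation}\label{eq:omega}
F_*(D^2\varphi(x)+Z,q+\xi,x)\leq\oF(p)+\theta+Lm+\omega,
\end{equation}
where $\omega=|F_*(Y+Z,q+\xi,x)-F(Y,q,x)|$.

\step{Step 2: Estimate of $\omega$.}
Since $\|Y\|+|q|\leq10\alpha$, (V) gives $\omega\leq L(20\alpha+\gamma)$. Fix $\sigma$ so that $Lm\leq\eta/2$. If $\alpha\leq\eta/(80L)$, then $\omega\leq\eta/2$ for small $\gamma$. Otherwise, by \eqref{eq:alpha}, $(Y,q)$ lies in a fixed compact subset of $\{q\neq0\}$, and the same follows from (I) and (IV). This proves (i).

For (ii), we may assume $\beta\leq\frac23$. We use (III) and (VI) if $|q|\geq2\gamma$, and the bound $L(20\alpha+\gamma)$ otherwise. For $r>0$ this gives
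\[
\omega\leq C\gamma+C\alpha\Big(\frac\gamma{\alpha r}\Big)^\beta.
\]
By \eqref{eq:alpha},
\[
\alpha^{1-\beta}r^{-\beta}\leq\alpha^{1-3\beta/2}m^{\beta/2}\sigma^{-2\beta}\leq m^{1-\beta}\sigma^{\beta-2}.
\]
Thus $\omega\leq C(1+m)\gamma^\beta\sigma^{-2}$, which also holds if $r=0$. Take $\sigma=\gamma^{\beta/4}$. Then $Lm+\omega\leq CK/|\log\gamma|$, and (ii) follows from \eqref{eq:omega}.
\end{proof}

\begin{proposition}\label{prop:error}
Assume (I)--(V), and let $\oF$ be continuous with $|\oF(p)|\leq L|p|$. Let $\gamma\in(0,1]$ and $K\geq1$, and suppose that every $|p|\leq1$ has a $(\gamma,E,K)$-stable pair. If $\|Du_0\|_{L^\infty}\leq1$, then
\[
|u^\e(x,t)-u(x,t)|\leq C(n,L)K\e\gamma^{-2}+t(E+\gamma).
\]
\end{proposition}

\begin{proof}
The function $u$ is $1$-Lipschitz in $x$ and $L$-Lipschitz in $t$. Mollifying $u_0$ at scale $\e$ and using (V) and comparison, we get
\begin{equation}\label{eq:initial}
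|u^\e(x,t)-u_0(x)|\leq C(\e+t).
\end{equation}
Let $\rho=100K\e\gamma^{-2}$ and $\mu>E+\gamma$. For small $\iota>0$, the function
\[
\Phi=u^\e(x,t)-u(y,s)-\frac{|x-y|^2+|t-s|^2}{2\rho}-\mu t-\iota(\langle x\rangle+t^2)
\]
attains its maximum over $x,y\in\R^n$, $t,s\geq0$ at some $(x_0,y_0,t_0,s_0)$. Put $p=(x_0-y_0)/\rho$ and $a=(t_0-s_0)/\rho$. The Lipschitz bounds on $u$ give $|p|\leq1$ and $|a|\leq L$.

Suppose that $t_0>(L+1)\rho$. Then $s_0>0$, so $a+\oF(p)\geq0$. Take $z^+$ from the stable pair for this $p$, and set
\[
w(x,t)=\e z^+\Big(\frac x\e\Big)+(a+\mu+2\iota t_0)t+\iota\langle x\rangle+\frac2\rho\big(|x-x_0|^2+|t-t_0|^2\big).
\]
The maximality of $\Phi$ in $(x,t)$ gives
\[
(u^\e-w)(x,t)-(u^\e-w)(x_0,t_0)\leq K\e-\Big(\frac3{2\rho}-\iota\Big)\big(|x-x_0|^2+|t-t_0|^2\big).
\]
Let $R=\rho\gamma/10$, so that $K\e=R^2/\rho$. For small $\iota$, the right side is negative on the boundary of the cylinder $B_R(x_0)\times(t_0-R,t_0+R)$. Inside the cylinder, the smooth function $\psi=w-\e z^+(\cdot/\e)$ satisfies $\e\|D^2\psi\|+|D\psi|\leq\gamma$ and $\psi_t\geq a+\mu-\gamma$. Therefore
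\[
w_t+F\Big(\e D^2w,Dw,\frac x\e\Big)\geq a+\mu-\gamma+\oF(p)-E>0
\]
there in the viscosity sense. This contradicts the comparison principle.

So $t_0\leq(L+1)\rho$, and \eqref{eq:initial} gives $\max\Phi\leq C\rho$. Letting $\iota\to0$ and $\mu\to E+\gamma$ proves the upper bound. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Testing $v^-$ at a maximum and $v^+$ at a minimum gives $|\oF(p)|\leq L|p|$. Fix $|p|=1$, $\theta>0$ and $K>K(p,\theta)$. Proposition \ref{prop:stable}(i) gives a $(\gamma,2\theta,K+1)$-stable pair. If $|p'|=1$ and $|p'-p|\leq\gamma$, then $z^\mp-p\cdot y$ are a sub- and a supersolution of the cell problem for $p'$, with right sides $\oF(p)\pm2\theta$.

If a cell problem has a bounded subsolution with right side $c_1$ and a bounded supersolution with right side $c_2$, then $c_2\leq c_1$, by comparison for \eqref{eq:eps} as $t\to\infty$. Applying this together with (a) for $p'$, we get $|\oF(p')-\oF(p)|\leq2\theta$, and hence $K(p',4\theta)\leq K+1$. So $\oF$ is continuous, and (b) follows by compactness of the sphere.

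Assume (b). Then (a) holds, so $\oF$ is continuous. Propositions \ref{prop:stable}(i) and \ref{prop:error} give convergence when $\|Du_0\|_{L^\infty}\leq1$. By (III) this extends to all Lipschitz data, and by comparison to their uniform limits. This is (c).

Assume (c), and let $U$ solve \eqref{eq:eps} with $\e=1$ and $u_0=p\cdot y$. The function $w=U-p\cdot y+\oF(p)t$ is periodic in $y$. By (c) and scaling, $|w(\cdot,T)|<\theta T$ for some large $T$. Set
\[
v^-=\max_{0\leq t\leq T}\,(w(\cdot,t)+\theta t),\qquad v^+=\min_{0\leq t\leq T}\,(w(\cdot,t)-\theta t).
\]
These extrema are attained in $(0,T]$, where the viscosity inequalities for $U$ apply. Hence $K(p,\theta)<\infty$, which is (a).

It remains to prove \eqref{eq:rate}. By (III) we may assume $\|Du_0\|_{L^\infty}=1$. If $K(\theta)\geq|\log\e|$, the bound follows from \eqref{eq:initial}. Otherwise, apply Propositions \ref{prop:stable}(ii) and \ref{prop:error} with $\gamma=\e^{1/8}$, and note that $K(\theta)\e^{3/4}\leq C\sqrt\e$.
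\end{proof}

\section{Quantitative homogenization of two planar equations}\label{sec:planar}

We treat (G) and (M) together, putting $c\equiv1$ in (G) and $V\equiv0$, $d=1$ in (M). In both cases $K(0)<\infty$ by Theorem \ref{thm:known}; for (G), take the half-relaxed limits of $U-p\cdot y+\oF(p)t$ as $t\to\infty$. Also, $\oF\geq2c_0$ on the unit circle for some $c_0>0$; for (M), test a corrector at its maximum. Constants in this section depend only on $F$.

\subsection{Lipschitz correctors}
For $(x,\vartheta)\in\R^2\times(\R/2\pi\Z)$, let $\nu=(\cos\vartheta,\sin\vartheta)$, $\tau=(-\sin\vartheta,\cos\vartheta)$, and
\[
b=V\cdot\nu,\qquad k_0=\frac{c+b}d,\qquad\mu=\big(|V|-d|\nu\cdot V_\tau|\big)_+,
\]
\[
Y=\tau\cdot D_x+k_0\partial_\vartheta,\qquad\cP=dY^2-(V\cdot\tau)Y.
\]
Where $b\leq0$, the integral curves of $Y$ are stationary fronts. Where $b=0$, we have $\mu>0$ exactly when $V\neq0$ and the streamline has curvature less than $1/d$ in absolute value.

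\begin{lemma}\label{lem:weight}
There are $L_0>0$ and a compactly supported $C^2$ function $\phi(x,\vartheta)\geq0$, positive whenever $x$ lies in some fixed closed period cell, such that $\cP\phi\geq-L_0\phi$ on $\{b\leq0\}$. In case (G), $\phi$ agrees with a function of $x$ alone near $\{b\geq0\}$, and
\begin{equation}\label{eq:drift}
-V\cdot D_x\phi\geq-L_0(\phi+\mu^2)\quad\text{on }\{b=0\}.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: Local weights.}
For a smooth function $I$,
\[
\cP(I_+^4)=I_+^2\big(12d(YI)^2+4I\,\cP I\big).
\]
This is nonnegative near any zero of $I$ at which $YI\neq0$ or $Y^2I>0$. Since $Y$ never vanishes, each point has local coordinates $(s,\zeta)$ centered at it with $Y=\partial_s$. Given a cutoff $\chi\geq0$, the function $\phi_1=(s_0^2-s^2)_+^4\chi(\zeta)$ satisfies $\cP\phi_1\geq-C\phi_1$. Such a local weight can be made positive at the given point, with arbitrarily small support. In case (M), a finite sum of local weights proves the lemma.

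\step{Step 2: A domain adapted to the cellular flow.}
We construct a bounded smooth domain $\Omega\supset[\pi,3\pi]^2$, with outer normal $N$, such that:
\begin{itemize}
\item[($\Omega$1)] where $V\cdot N\leq0$ on $\partial\Omega$, we have $V\neq0$, and the streamline has curvature less than $1/d$ in absolute value;
\item[($\Omega$2)] where $V\cdot N=0$ on $\partial\Omega$, the curvature $\kappa_\Omega$ of $\partial\Omega$ is less than $-1/d$.
\end{itemize}
Here convex domains have $\kappa_\Omega\geq0$. The zero set of the stream function $\psi=\sin x_1\sin x_2$ cuts $S=(0,4\pi)^2$ into sixteen cells. Twelve of them form a ring along $\partial S$. Call the edges between consecutive cells of the ring \emph{spokes}. In each cell of the ring, the flow runs towards $\partial S$ along one spoke, then along $\partial S$, and then away from $\partial S$ along the other spoke.

In each such cell, draw an arc that leaves the midpoint of the first spoke along a perpendicular segment, follows this route closely, and stops level with the midpoint of the second spoke. Choose it so that $|\psi|$ stays small and has positive derivative along it. Across the midpoint of each spoke of the second kind, join the two nearby endpoints by a segment. This gives a Jordan curve around $[\pi,3\pi]^2$.

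The flow conserves $\psi$, so it crosses the arcs transversally outwards. It crosses the segments transversally inwards. The only corners are the ends of the segments, and they are re-entrant. Rounding them at a small enough scale gives ($\Omega$2). The points in ($\Omega$1) are close to midpoints of spokes, where $V\neq0$ and the streamline is straight. So ($\Omega$1) holds as well.

\step{Step 3: The weight in case (G).}
Let $I(x)$ be smooth, with $\Omega=\{I>0\}$ and $DI\neq0$ on $\partial\Omega$. Over $\partial\Omega$, $YI$ vanishes only if $\nu=\pm N$. If also $b=0$, then ($\Omega$2) gives
\[
Y^2I=I_{\tau\tau}-I_\nu/d\geq|DI|(-\kappa_\Omega-1/d)>0.
\]
Thus $\{x\in\partial\Omega,\ b\leq0,\ YI=0,\ Y^2I\leq0\}$ is a compact subset of $\{b<0\}$. Let $\phi$ be the sum of $I_+^4$ and finitely many local weights supported in $\{b<0\}$, chosen so that $\phi>0$ on this compact set.

Near each point of $\{b\leq0\}$, either $\phi>0$ or $\cP(I_+^4)\geq0$. By ($\Omega$1), near each point of $\{b=0\}$, either $\phi+\mu^2>0$ or $-V\cdot D_x\phi\geq0$. Both inequalities now follow by compactness.
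\end{proof}

\begin{proposition}\label{prop:lip}
For $|p|=1$, the cell problem has a solution with $\|Dv\|_{L^\infty}\leq C$.
\end{proposition}

\begin{proof}
For $\lambda\in(0,1)$, let $w_\lambda$ be the periodic solution of $\lambda w_\lambda+F(D^2w_\lambda,p+Dw_\lambda,x)=0$. Comparison with $v^\pm$ gives
\begin{equation}\label{eq:discount}
|w_\lambda+\oF(p)/\lambda|\leq K(0).
\end{equation}
It suffices to bound $Dw_\lambda$ uniformly for small $\lambda$. A subsequence of $w_\lambda+\oF(p)/\lambda$ then converges to the required corrector.

\step{Step 1: Regularization.}
Let $\delta>0$ be small. Choose a smooth function $W(q)$ and a smooth matrix $\Pi(q)\geq0$ of trace one, such that $W=|q|$ and $\Pi=I_2-\hat q\otimes\hat q$ for $|q|\geq\delta$, and $\delta/2\leq W\leq\delta$ for $|q|\leq\delta$. In case (M) let $B\equiv0$. In case (G) let $B(s)=B_0(s/\delta)$, where $B_0$ is smooth and convex, vanishes on $(-\infty,0]$, and has slope one on $[1,\infty)$. In case (G),
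\begin{equation}\label{eq:B}
0\leq B'\leq1/\delta,\qquad s/\delta-1\leq B(s)\leq s_+B'(s).
\end{equation}
In this proof only, $u$ denotes $p\cdot x+w$, where $w$ is the periodic solution of
\begin{equation}\label{eq:reg}
d\tr\big\{(\Pi+\delta^7I_2)D^2u\big\}=WR,\qquad R=c+s+B(s),\qquad s=\frac{V\cdot Du+\lambda w}{W}+\delta^2W.
\end{equation}
Here $W$ and $\Pi$ are evaluated at $Du$. This quasilinear equation is uniformly elliptic and strictly monotone in $w$. The maximum principle gives $|\lambda w|\leq C$, and Step 2 gives a gradient bound for fixed $\delta$. Both bounds persist as $(V,c)$ is deformed linearly to $(0,1)$, where the solution is constant. So a smooth solution exists by the method of continuity \cite{GT}.

Solving \eqref{eq:reg} for $\lambda w$ gives $\lambda w+F^\delta=0$. On bounded sets, $F^\delta(X,q,x)$ differs by $O(\delta)$ from $(cW-d\tr\{\Pi X\})_++V\cdot q$, without the positive part in case (M). By stability and comparison, $w\to w_\lambda$ uniformly as $\delta\to0$. By \eqref{eq:discount}, for small $\lambda$ and $\delta<\delta(\lambda,p)$,
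\begin{equation}\label{eq:apriori}
-\lambda w\geq c_0,\qquad\osc w\leq2K(0)+1.
\end{equation}

\step{Step 2: The differentiated equation.}
Where $|Du|\geq1$, write $Du=e^\ell\nu(\vartheta)$. Then $\ell_\tau=\vartheta_\nu$, and $\kappa=\vartheta_\tau$ is the curvature of the level line. Put
\[
\omega=-\lambda we^{-\ell},\qquad\Gamma=\delta^2e^\ell,\qquad a=\frac d{1+B'(s)}.
\]
Then $s=b-\omega+\Gamma$, and
\begin{gather}
d\kappa+d\delta^7(\kappa+\ell_\nu)=R,\label{eq:kappa}\\
s_e=\nu\cdot V_e+(V\cdot\tau)\vartheta_e+(\omega+\Gamma)\ell_e+\lambda e^{-\ell}w_e\quad\text{for each direction }e.\label{eq:Ds}
\end{gather}
Let $\mathcal Af=f_{\tau\tau}+\delta^7\Delta f$ and
\[
\cM f=a\Big(\mathcal Af-\frac Rdf_\nu\Big)-(V\cdot\tau)f_\tau-(\omega+\Gamma)f_\nu.
\]
Differentiating \eqref{eq:reg} gives $d\,\mathcal A(Du)=e^\ell(2d\,\ell_\tau D\vartheta+R\,D\ell+DR)$. Taking the $\nu$ and $\tau$ components and using \eqref{eq:Ds}, we obtain
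\begin{align}
\cM\ell&=a(\ell_\tau^2+\kappa^2)+\nu\cdot V_\nu+\frac adc_\nu+\lambda e^{-\ell}w_\nu+a\delta^7(|D\vartheta|^2-|D\ell|^2),\label{eq:Ml}\\
\cM\vartheta&=\nu\cdot V_\tau+\frac adc_\tau+\lambda e^{-\ell}w_\tau-2a\delta^7D\ell\cdot D\vartheta.\label{eq:Mt}
\end{align}
Here $w_\nu\geq0$ and $|w_\tau|\leq1$. Also,
\begin{equation}\label{eq:Mu}
\cM u=-(\omega+\Gamma)e^\ell,\qquad\cM x=-(V\cdot\tau)\tau-\Big(\frac{aR}d+\omega+\Gamma\Big)\nu.
\end{equation}
At a maximum of $|Du|$, \eqref{eq:Ml} and \eqref{eq:kappa} give $aR^2\leq C$. This forces $s\leq C$, by \eqref{eq:B} in case (G). Hence $|Du|\leq C\delta^{-2}$ everywhere. In particular $\omega$, $\Gamma$ and $s$ are bounded on $\{|Du|\geq1\}$.

\step{Step 3: The auxiliary function.}
Let $C_1=\|DV\|_{L^\infty}+\|Dc\|_{L^\infty}$, and fix $L_1$ with $L_1c_0>L_0+C_1$. Summing over the period lattice, put
\[
\Psi(x,\vartheta)=\sum_je^{L_1p\cdot j}\phi(x-j,\vartheta).
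\]
The function $e^{-L_1p\cdot x}\Psi$ is periodic, and it lies between two positive constants independent of $p$. By Lemma \ref{lem:weight}, for some constant $\Lambda>0$,
\begin{equation}\label{eq:Psi}
\cP\Psi\geq-L_0\Psi\ \text{ on }\{b\leq0\},\qquad-V\cdot D_x\Psi\geq-\Big(L_0+\frac\Lambda d\mu^2\Big)\Psi\ \text{ on }\{b=0\}.
\end{equation}
Let $h(s)=\Lambda\int_0^s\frac B{1+B}$ and $H=\log(1+h)$. On $\{|Du|\geq1\}$, consider the periodic function
\[
Q=\ell+\log\Psi(x,\vartheta)+H(s)-L_1u.
\]
It satisfies $|Q-\ell+L_1w|\leq C$.

\medskip
\textbf{Claim.} There are $M,\delta_0>0$, independent of $p$ and $\lambda$, such that $|Du|\leq M$ at the maximum points of $Q$ whenever $\delta<\delta_0$ and \eqref{eq:apriori} holds.
\medskip

The claim gives $|Du|\leq CMe^{L_1\osc w}$ everywhere. By \eqref{eq:apriori}, letting $\delta\to0$ then proves the proposition.

Suppose that the claim fails. Then there is a sequence $\delta\to0$, with $p$ and $\lambda$ varying, along which $e^\ell\to\infty$ at a maximum point of $Q$ in a fixed period cell. All quantities below are evaluated at that point. Note that $c_0e^{-\ell}\leq\omega\to0$.

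\step{Step 4: The inequality at the maximum.}
From $DQ=0$, \eqref{eq:Ds} and $0\leq H'\leq\Lambda$, we get
\[
|\ell_\tau|+|s_\tau|\leq C(1+|\kappa|),\qquad|\ell_\nu|\leq C(e^\ell+|\kappa|).
\]
So \eqref{eq:kappa} gives $d\kappa=R+O(\delta^5)$. The gradients of $\ell,\vartheta,s,w$ are $O(\delta^{-2})$, and $H''=O(\delta^{-1})$. Hence all terms carrying the factor $\delta^7$ in \eqref{eq:Ml}, \eqref{eq:Mt} and the chain rule are $O(\delta^2)$. By \eqref{eq:B},
\begin{equation}\label{eq:small}
aB\leq ds_+,\qquad a|\kappa|\leq C,\qquad|\kappa|\leq C/\delta,\qquad aH'(1+|\kappa|)\leq CaB\leq Cs_+.
\end{equation}

Next, apply the chain rule to $s=V(x)\cdot\nu(\vartheta)+\lambda we^{-\ell}+\delta^2e^\ell$, using \eqref{eq:Ml}--\eqref{eq:Mu}. The terms $(V\cdot\tau)\,\nu\cdot V_\tau$ coming from $\cM x$ and $\cM\vartheta$ cancel. The terms quadratic in $(\kappa,\ell_\tau)$ are
\[
(\omega+\Gamma)a(\ell_\tau^2+\kappa^2)-ba\kappa^2+(\Gamma-\omega)a\ell_\tau^2=-sa\kappa^2+2\Gamma a(\kappa^2+\ell_\tau^2).
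\]
Therefore
\[
\cM s\geq-sa\kappa^2-C\big(a(1+|\kappa|)+\omega+\Gamma\big).
\]

Regard $\Psi$ as the function $\Psi(x,\vartheta(x))$, and let $P=\tau\cdot D\log\Psi$. Then $\ell_\tau=-P-H's_\tau$ and $H''=h''/(1+h)-(H')^2$. So $\cM Q\leq0$ becomes
\begin{equation}\label{eq:key}
\begin{split}
(1-sH')a\kappa^2&+\frac{\cM\Psi}\Psi+2aH's_\tau P+\frac{ah''s_\tau^2}{1+h}+L_1(c_0+\Gamma e^\ell)\\
&\leq C_1+C(s_++\Gamma)+o(1).
\end{split}
\end{equation}
By \eqref{eq:B},
\[
sh'-h=\int_0^sth''(t)\,dt\leq\Lambda\delta\log(1+B)=o(1).
\]
Thus $1-sH'=(1+h-sh')/(1+h)$ is bounded below by a positive constant.

By \eqref{eq:small}, each term on the left of \eqref{eq:key} is at least $-C/\delta$. So $\Gamma^2\delta^{-2}=\Gamma e^\ell\leq C/\delta$. Hence $\Gamma\to0$ and $s-b\to0$. We pass to a subsequence along which $p$, $x$, $\vartheta$ and $a$ converge.

\step{Step 5: The contradiction.}
\textbf{Case 1: (M) holds, or $\lim b<0$.} Eventually $a=d$, $h=h'=h''=0$, and $\kappa-k_0\to0$. We have
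\[
\cP x=-dk_0\nu-(V\cdot\tau)\tau,\qquad\cP\vartheta=\nu\cdot V_\tau+c_\tau.
\]
By \eqref{eq:Mt} and \eqref{eq:Mu}, these agree with $\cM x$ and $\cM\vartheta$ up to $o(1)$. The chain rule then gives $\cM\Psi-\cP\Psi\to0$. Now \eqref{eq:Psi} and \eqref{eq:key} yield $L_1c_0\leq L_0+C_1$, contrary to the choice of $L_1$.

\medskip
\textbf{Case 2: (G) holds and $\lim b\geq0$.} Near the limit point, $\Psi$ depends on $x$ alone. So $P$ and $\cM\Psi$ are bounded, and $aH's_\tau P=O(s_+)$. Then \eqref{eq:key} gives $a\kappa^2\leq C$. If $\lim s$ were positive, \eqref{eq:B} would give $a\kappa^2\geq1/(C\delta)$. So $s\to0$, and $b=0$ at the limit point.

Let $t=\lim a/d\in[0,1]$. By \eqref{eq:small}, $aR/d\to t$, and hence
\[
\cM\Psi\to t\,\cP\Psi-(1-t)V\cdot D_x\Psi.
\]
Moreover, $ah''=\Lambda(d-a)/(1+B)^2$ and
\[
d\kappa=1+B+o(1),\qquad s_\tau=\nu\cdot V_\tau+(V\cdot\tau)\kappa+o(1+B).
\]
Since $|V\cdot\tau|=|V|$ at the limit point, $\liminf|s_\tau|/(1+B)\geq\mu/d$. Therefore
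\[
\liminf\frac{ah''s_\tau^2}{1+h}\geq(1-t)\frac\Lambda d\mu^2.
\]
By \eqref{eq:Psi} and \eqref{eq:key}, we again get $L_1c_0\leq L_0+C_1$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:planar}}
The first assertion follows from Proposition \ref{prop:lip} and (III). For the rate, we show that for small $\gamma$ every $|p|\leq1$ has a $(\gamma,C\gamma|\log\gamma|^{1/2},C)$-stable pair. Proposition \ref{prop:error} with $\gamma=\e^{1/3}|\log\e|^{-1/6}$ then gives the theorem for small $\e$. For the remaining $\e$ it follows from \eqref{eq:initial}.

It suffices to treat $|p|=1$ and $\gamma\leq\gamma_0$, for some fixed $\gamma_0>0$. Indeed, if $\gamma/\gamma_0\leq|p|\leq1$, multiply by $|p|$ the pair for $\hat p$ with parameter $\gamma/|p|$. If $|p|<\gamma/\gamma_0$, take $z^\pm=p\cdot y$.

\step{Step 1: The convolution.}
Let $z=p\cdot y+v$, with $v$ from Proposition \ref{prop:lip}. Fix $\alpha_0>0$ with $20d\alpha_0\leq c_0$ and $4L\alpha_0\leq c_0$. Put $\sigma=\gamma/\alpha_0$, $g(\zeta)=\alpha_0\sigma^2(e^{|\zeta|^2/(2\sigma^2)}-1)$, and
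\[
z^-(x)=\max_y\{z(y)-g(y-x)\},\qquad z^+(x)=\min_y\{z(y)+g(y-x)\}.
\]
Let $\varphi$ touch $z^-$ from above, or $z^+$ from below, at $x$, and let $y$ be an optimizer. Put $\zeta=y-x$, $r=|\zeta|$, $\alpha=\alpha_0e^{r^2/(2\sigma^2)}$ and $q=D\varphi(x)$. Then
\[
q=\pm\alpha\zeta,\qquad D^2g(\zeta)=\alpha\big(I_2+\sigma^{-2}\zeta\otimes\zeta\big).
\]
Since $z$ is Lipschitz, $\alpha r\leq C$ at every optimizer. Hence $r\leq C\gamma|\log\gamma|^{1/2}$ and $|z^\pm-z|\leq C$. Let $\|Z\|+|\xi|\leq\gamma$.

Suppose first that $r\leq\sigma$. Then $\|D^2g\|\leq4\alpha_0$ and $|q|\leq2\gamma$. For $z^-$ we have $D^2\varphi\geq-4\alpha_0I_2$, so $F_*(D^2\varphi+Z,q+\xi,x)\leq c_0+3L\gamma<\oF(p)$. For $z^+$, testing $z$ at $y$ with $-g$ gives $\oF(p)\leq c_0+2L\gamma$, which is impossible.

\step{Step 2: The case $r>\sigma$.}
Now $|q|>\gamma$. Choose unit vectors $\tau\perp q$ and $\tau'\perp q+\xi$ with $\tau\cdot\tau'\geq0$. Then $|\tau-\tau'|\leq2\gamma/|q|\leq2\alpha_0/\alpha$ and $|\zeta\cdot\tau'|\leq\gamma/\alpha$. Consequently,
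\begin{equation}\label{eq:tilt}
(t\tau-\tau')^TD^2g(\zeta)(t\tau-\tau')\leq10\alpha_0^2/\alpha\qquad\text{if }|t-1|\leq\alpha_0/(2\alpha).
\end{equation}
Let $J=\oF(p)-c(y)|q|-V(y)\cdot q$. There is $q_0>0$ such that $J\geq c_0$ when $|q|\leq q_0$.

Consider $z^-$. Let $x'=x+t^{-1}(\tau\cdot(y'-y))\tau'$. Then $y'\mapsto\varphi(x')+g(y'-x')$ touches $z$ from above at $y$, with gradient $q$. The subsolution inequality and \eqref{eq:tilt} give
\[
-d\varphi_{\tau'\tau'}(x)\leq t^2J+10d\alpha_0^2/\alpha,
\]
and in case (G) also $V(y)\cdot q\leq\oF(p)$. If $|q|\leq q_0$, take $t=1-\alpha_0/(2\alpha)$; then the right side is at most $J$. If $|q|>q_0$, take $t=1$ and use $1/\alpha\leq r/q_0$. In both cases $-d\varphi_{\tau'\tau'}\leq J+Cr$. Since $c$ and $V$ are Lipschitz and $q$ is bounded,
\[
F(D^2\varphi+Z,q+\xi,x)\leq\oF(p)+C(r+\gamma).
\]

For $z^+$, use $\varphi(x')-g(y'-x')$ instead. Either (G) holds and $V(y)\cdot q\geq\oF(p)$, or
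\[
-d\varphi_{\tau'\tau'}(x)\geq t^2J-10d\alpha_0^2/\alpha.
\]
Take $t=1+\alpha_0/(2\alpha)$ if $|q|\leq q_0$, and $t=1$ otherwise. In every case $F(D^2\varphi+Z,q+\xi,x)\geq\oF(p)-C(r+\gamma)$. So $z^\pm$ is the required pair.\qed

\section{Examples: proof of Theorem \ref{thm:sharp}}\label{sec:examples}

In both examples $\oF\equiv0$, so $u=u_0$. For $0\leq t\leq1/\e$, let
\[
\cE(t)=\{y:u^\e(\e y,\e t)\leq\sqrt2\}.
\]
Then $\cE(0)$ is the ball of radius $1/\e$. By \eqref{eq:initial}, $\cE(t)$ lies in the ball of radius $\ell=C/\e$.

The indicator function of the complement of $\cE(t)$ is a supersolution of \eqref{eq:eps} with $\e=1$; see \cite{G06}. A first-contact argument therefore gives the following barrier principle. Suppose that $\varphi$ is smooth, $D\varphi\neq0$, and $\varphi<0$ on $\cE$ at the beginning of a time interval. If
\begin{equation}\label{eq:barrier}
\varphi_t+F(D^2\varphi,D\varphi,y)<0\quad\text{on }\cE(t)\cap\{\varphi=0\}
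\end{equation}
throughout the interval, then $\varphi<0$ on $\cE(t)$ throughout the interval.

In each example one coordinate, the \emph{height}, will have the following property:
\begin{equation}\label{eq:descent}
\text{an upper bound for the height on $\cE$ can be lowered by $1$ in time $C\log\ell$.}
\end{equation}
Iterating, the top of $\cE$ descends by at least $1/(C\e|\log\e|)$ by time $1/\e$. So $u^\e(x,1)>\sqrt2$ at a point with $|x|=1-1/(C|\log\e|)$, which proves the theorem.

\subsection{A first-order example}
Let $\varrho=\dist(\cdot,\Z)$ and
\[
F(p,y)=-(p_n)_+\min\Big\{\varrho(y_n)+(\hat p_1)_+^\beta,\ \varrho\big(y_n-\tfrac12\big)+(\hat p_1)_-^\beta\Big\}.
\]
Conditions (I)--(VI) hold. For $p_1\leq0$, let $z=\sum_{i<n}p_iy_i+p_n\lfloor y_n\rfloor$. A test function for either envelope of $z$ has gradient $q$ with $q_1=p_1\leq0$, and $q_n=0$ unless $y_n\in\Z$. In both cases $F(q,y)=0$. So $z-p\cdot y$ is a corrector with $\oF(p)=0$ and oscillation at most $|p|$. For $p_1>0$, use $\lfloor y_n-\frac12\rfloor$ instead.

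The height is $y_n$. Suppose that $\cE\subset\{y_n\leq\frac14\}$ at some time. Define $\eta>0$ by $\eta\ell=\eta^\beta/16$. Let $\varphi=y_n+\eta y_1-h(t)$, where $h$ decreases from $\frac13$ to $-\frac13$ according to $h'=-\frac18(|h|+\eta^\beta)$. This takes time at most $C\log\ell$. At a contact point $|y_n-h|\leq\eta^\beta/16$, so for large $\ell$,
\[
-F(D\varphi,y)\geq\min\big\{|h|+\tfrac14\eta^\beta,\tfrac1{10}\big\}>-h'.
\]
Thus \eqref{eq:barrier} holds, and at the end $\cE\subset\{y_n\leq-\frac14\}$. The half-integer layers are crossed in the same way, with $-\eta y_1$ in place of $\eta y_1$. This proves \eqref{eq:descent}.

\subsection{A quasilinear example}
We take $n=3$; further variables are passive. Let $\zeta$ be smooth and $1$-periodic, with $0\leq\zeta\leq1$, $\zeta(s)=1$ for $|s|\leq\frac1{16}$, and $\zeta(s)=0$ for $\frac18\leq|s|\leq\frac12$. Let $\chi\geq0$ be smooth on the unit sphere, equal to $1$ near $e_3$, and zero where $p_3\leq4|p_2|$. Put
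\[
\zeta^+=\zeta(y_3),\qquad\zeta^-=\zeta(y_3-\tfrac12),\qquad\varrho=\sin^2\pi y_2+\sin^22\pi y_3,
\]
\[
\Sigma=\zeta(y_2)\big[\zeta^+(\hat p_1)_+^{k+1}+\zeta^-(\hat p_1)_-^{k+1}\big](-\hat p_2,\hat p_1,0)^T,
\]
and
\begin{equation}\label{eq:example}
F(X,p,y)=-\Sigma^TX\Sigma-(\zeta^++\zeta^-)\sin(2\pi y_2)\,p_2-\varrho\,\chi(\hat p)|p|.
\end{equation}
Since $\Sigma\in C^k$ and $\Sigma\cdot p=0$, conditions (I)--(VI) hold with $\beta=1$. The last two terms carve thin vertical fins out of $\cE$. The first term destroys a fin quickly, but only from one of its two ends.

\step{Step 1: Correctors.}
Since $F(X,-te_3,y)=0$ for $t>0$, we have $F_*\leq0\leq F^*$ at zero gradient. So only nonzero test gradients $q$ matter.

The upper envelope of $p_1y_1+p_2\lfloor y_2+\frac12\rfloor+p_3y_3$ is a subsolution of $F=0$. Indeed, on the planes $y_2\in\frac12+\Z$ the first two terms of \eqref{eq:example} vanish. Off these planes, $q_2=0$ and the test Hessian is nonnegative.

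For a supersolution, assume $p_1\leq0$; otherwise shift the construction by $\frac12e_3$. In the $(y_2,y_3)$-plane, let
\[
\mathcal D=\Big\{|y_2|\leq\tfrac12,\ -\tfrac54\leq y_3\leq-\tfrac18-\tfrac14|y_2|\Big\}\cup\Big(\{0\}\times[-\tfrac18,0]\Big).
\]
This is a pentagon with a vertical fin on its roof, and its integer translates cover the plane. The function
\[
z=p_1y_1+\min\big\{p_2i+p_3j:(i,j)\in\Z^2,\ (y_2,y_3)\in\mathcal D+(i,j)\big\}
\]
is lower semicontinuous, and $z-p\cdot y$ is periodic and bounded by $C|p|$.

Let $\varphi$ touch $z$ from below at $y$. After an integer translation, $\varphi-p_1y_1$ has a local maximum at $y$ relative to $\R\times\mathcal D$. In particular $q_1=p_1\leq0$. At interior points of $\mathcal D$, we have $q_2=q_3=0$ and $D^2\varphi\leq0$, so $F\geq0$.

On $\partial\mathcal D$, the first two terms of \eqref{eq:example} vanish. On the sides, $\zeta(y_2)=\sin2\pi y_2=0$. On the bottom and the roof, $\zeta^\pm=0$. On the fin, $\sin2\pi y_2=\zeta^-=(q_1)_+=0$. The third term vanishes at the tip of the fin, where $\varrho=0$. From any other boundary point, $\mathcal D$ contains a segment in one of the directions $(0,1)$ or $(\pm4,1)$. So $q_3\leq4|q_2|$ there, and $\chi(\hat q)=0$.

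Thus $z$ is a supersolution of $F=0$. After adding a constant to $z$, Perron's method gives a corrector with $\oF(p)=0$ and oscillation at most $C|p|$.

\step{Step 2: Formation of thin fins.}
The height is $y_3$. Fix a small constant $\delta\leq1/96$. Horizontal planes moving down at a small constant speed satisfy \eqref{eq:barrier} while $\dist(y_3,\frac12\Z)\geq\delta/2$. To prove \eqref{eq:descent}, it therefore suffices to pass from $\cE\subset\{y_3\leq\delta\}$ to $\cE\subset\{y_3\leq-\delta\}$ in time $C\log\ell$. The half-integer layers are treated alike, with the sign of $y_1$ reversed. We use three barriers in turn, restarting time at $0$ for each.

Let $f$ be smooth and even, nondecreasing on $[0,\infty)$, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,\infty)$. The first two barriers are defined for $|y_2|\leq\frac12$ and extended periodically. They do not depend on $y_1$, so $\Sigma=0$.

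First take
\[
\varphi=y_3-2\delta+\delta tf(y_2),\qquad0\leq t\leq8.
\]
For small $\delta$ we have $\chi=1$, and the second term of \eqref{eq:example} is nonpositive. On $\{\varphi=0\}$ we have $\varrho>\delta f=\varphi_t$: either $|y_2|\geq\frac18$, or $f=0$ and $y_3=2\delta$. So \eqref{eq:barrier} holds.

Next take
\[
\varphi=y_3-2\delta+8\delta f(e^ty_2),\qquad t\geq0.
\]
On $\{\varphi=0\}$ we have $\zeta^+=1$, $\varrho>0$ and $\varphi_t=y_2\varphi_{y_2}$. If $\varphi_{y_2}\neq0$, then $|y_2|\leq\frac14$, so $\sin(2\pi y_2)\varphi_{y_2}\geq4\varphi_t>\varphi_t$. If $\varphi_{y_2}=0$, then $\varphi_t+F=-\varrho<0$. So \eqref{eq:barrier} holds again. For any $\Lambda\geq1$, from time $\log\Lambda$ onwards,
\begin{equation}\label{eq:fin}
\cE\subset\{y_3<2\delta\},\qquad\cE\cap\{y_3\geq-6\delta\}\subset\{\dist(y_2,\Z)\leq1/\Lambda\}.
\end{equation}

\step{Step 3: Removal of the fins.}
Let $\eta=\delta/(2\ell)$, and let $\Lambda$ be the least multiple of $2\pi$ with $\Lambda\geq6(2/\eta)^{2k+4}$. Then $\log\Lambda\leq C\log\ell$. Once \eqref{eq:fin} holds, take
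\[
\varphi=y_3+\eta y_1-\Lambda^{-1}\cos(\Lambda y_2)-4\delta+t,\qquad0\leq t\leq6\delta.
\]
On $\cE$ we have $|\eta y_1|+\Lambda^{-1}\leq\delta$. So $\varphi<0$ on $\cE$ initially, and $|y_3|\leq5\delta$ at any contact point. By \eqref{eq:fin}, at such a point $\zeta(y_2)=\zeta^+=1$ and $\varphi_{y_2y_2}\geq\Lambda/2$. Since $|D\varphi|\leq2$ and $|\varphi_{y_2}|\leq1$,
\[
\varphi_t+F\leq1-\Big(\frac\eta2\Big)^{2k+4}\frac\Lambda2+1<0.
\]
At $t=6\delta$ we obtain $\cE\subset\{y_3\leq-\delta\}$. This proves \eqref{eq:descent} and completes the proof of Theorem \ref{thm:sharp}.\qed

\begin{thebibliography}{99}

\bibitem{AC18} S. Armstrong and P. Cardaliaguet. Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions. \emph{J. Eur. Math. Soc.}, 20:797--864, 2018.

\bibitem{CM14} L. A. Caffarelli and R. Monneau. Counter-example in three dimension and homogenization of geometric motions in two dimension. \emph{Arch. Ration. Mech. Anal.}, 212:503--574, 2014.

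\bibitem{CDI01} I. Capuzzo-Dolcetta and H. Ishii. On the rate of convergence in homogenization of Hamilton--Jacobi equations. \emph{Indiana Univ. Math. J.}, 50:1113--1129, 2001.

\bibitem{CIL92} M. G. Crandall, H. Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{E79} L. C. Evans. A second order elliptic equation with gradient constraint. \emph{Comm. Partial Differential Equations}, 4:555--572, 1979.

\bibitem{E89} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 111:359--375, 1989.

\bibitem{F19} W. M. Feldman. Mean curvature flow with positive random forcing in 2-d. arXiv:1911.00488.

\bibitem{FI26} J. Fischer and J. Ingmanns. Quantitative homogenization of forced geometric motions through random fields of obstacles. arXiv:2603.12179.

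\bibitem{GK20} H. Gao and I. Kim. Head and tail speeds of mean curvature flow with forcing. \emph{Arch. Ration. Mech. Anal.}, 235:287--354, 2020.

\bibitem{GLXY} H. Gao, Z. Long, J. Xin, and Y. Yu. Existence of an effective burning velocity in a cellular flow for the curvature $G$-equation proved using a game analysis. \emph{J. Geom. Anal.}, 34, 2024. arXiv:2209.09228.

\bibitem{G06} Y. Giga. \emph{Surface Evolution Equations. A Level Set Approach}. Birkh\"auser, 2006.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{J23} J. Jang. A convergence rate of periodic homogenization for forced mean curvature flow of graphs in the laminar setting. \emph{NoDEA Nonlinear Differential Equations Appl.}, 31:36, 2024.

\bibitem{J24} J. Jang. Periodic homogenization of geometric equations without perturbed correctors. arXiv:2401.07949.

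\bibitem{K86} N. Korevaar. An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. \emph{Proc. Sympos. Pure Math.}, 45, Part 2:81--89, 1986.

\bibitem{LS05} P.-L. Lions and P. E. Souganidis. Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 22:667--677, 2005.

\bibitem{MMTXY} H. Mitake, C. Mooney, H. V. Tran, J. Xin, and Y. Yu. Bifurcation of homogenization and nonhomogenization of the curvature $G$-equation with shear flows. \emph{Math. Ann.}, 391:3077--3111, 2025.

\end{thebibliography}
\end{document}
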